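\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{innercustomtheorem}{Theorem}
\newenvironment{customtheorem}[1]
  {\renewcommand\theinnercustomtheorem{#1}\innercustomtheorem}
  {\endinnercustomtheorem}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{problem}[lemma]{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\Neil}{\mathfrak{N}}
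\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\env}{\mathrm{env}}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}

\title[A counterexample of least dimension]{A counterexample of least dimension for full crossed products of operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harris and Kim answered two problems of Katsoulis and Ramsey on full crossed products in the negative, using a five-dimensional subalgebra of $M_{12}$. We show that the least dimension of a counterexample is three. For an explicit three-dimensional subalgebra of $M_4$, and for any action of any locally compact group $G$, each problem has a positive answer exactly when $C^*(G)$ is nuclear. For the trivial action the failure is visible in the norm itself, without passing to matrices. We also characterize amenability of an arbitrary locally compact group by means of a uniform algebra, and we exhibit three-dimensional operator systems in $M_3$ and $\C^5$ that detect nuclearity.
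\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An action $\alpha$ of a locally compact group $G$ on an operator algebra $\calB$ has several full crossed products, one for each $C^*$-cover to which the action extends. The two extreme ones are $\calB\rtimes_\alpha G$, formed in $C^*_{\max}(\calB)\rtimes_\alpha G$, and $\calB\rtimes_{\env,\alpha}G$, formed in $C^*_\env(\calB)\rtimes_\alpha G$. The first has the expected universal property, while the second is much easier to compute. Katsoulis and Ramsey, who introduced these algebras, asked how they are related.

\begin{problem}[{\cite[Problems 1 and 2]{KR}}]
Do the following identities hold canonically?
\begin{align}
C^*_\env(\calB\rtimes_\alpha G)&=C^*_\env(\calB)\rtimes_\alpha G, \tag{P1}\label{P1}\\
\calB\rtimes_\alpha G&=\calB\rtimes_{\env,\alpha}G. \tag{P2}\label{P2}
\end{align}
\end{problem}

Harris and Kim \cite[Theorems 5.6 and 5.7]{HK} showed that both can fail. From Kavruk's four-dimensional nuclearity detector $\calW_{3,2}$ \cite{Kavruk} they built a five-dimensional algebra $\calU(\calW_{3,2})\subseteq M_{12}$, and gave it the trivial action. They proved that \eqref{P2}, understood completely isometrically, forces $C^*(G)$ to be nuclear. Hence it forces $G$ to be amenable whenever $C^*_\lambda(G)$ has a tracial state.

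There have been two recent developments. Dor-On and Thompson \cite{DT} and Mukohara and Suzuki \cite{MS} disproved the full Hao--Ng isomorphism, which yields further counterexamples among infinite-dimensional tensor algebras. Harris \cite{Harris}, building on work of Scherer \cite{Scherer}, found a three-dimensional operator system that detects nuclearity. That system is not exact, so it lacks the nuclear $C^*$-envelope needed in the argument of \cite{HK}. In any case, an algebra $\calU(\calS)$ built from a detecting operator system $\calS$ has dimension at least four. As far as we know, five has remained the smallest dimension of a known counterexample.

We determine the least possible dimension. Let $J_n\in M_n$ be the nilpotent Jordan block, and put
\[
\calA:=\Span\{I,J_4^2,J_4^3\}=\left\{\begin{bmatrix}a&0&b&c\\0&a&0&b\\0&0&a&0\\0&0&0&a\end{bmatrix}:a,b,c\in\C\right\}.
\]

\begin{customtheorem}{\ref{main}}
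Let $\alpha$ be any action of a locally compact group $G$ on $\calA$. The following are equivalent:
\begin{enumerate}
\item $(\calA,G,\alpha)$ satisfies \eqref{P1}.
\item $(\calA,G,\alpha)$ satisfies \eqref{P2}.
\item The norms of $\calA\rtimes_{\id}G$ and $\calA\rtimes_{\env,\id}G$ agree on $C_c(G,\calA)$.
\item $C^*(G)$ is nuclear.
\item Every action of $G$ on a finite-dimensional unital operator algebra satisfies \eqref{P2}.
\end{enumerate}
In contrast, every action of a locally compact group on a unital operator algebra of dimension at most two satisfies \eqref{P1} and \eqref{P2}.
\end{customtheorem}

Thus the dimension drops from five to the optimal value three, and the action is arbitrary. Moreover, condition (3) involves no matrix norms.

Condition (5) shows that no finite-dimensional algebra witnesses, through \eqref{P2}, the non-amenability of a group such as $SL_2(\R)$. With infinite-dimensional algebras the tracial hypothesis of \cite{HK} can be removed, by a much softer argument.

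\begin{customtheorem}{\ref{amenable}}
Every locally compact group $G$ acts on a uniform algebra $\calB_G$ in such a way that the following are equivalent:
\begin{enumerate}
\item The action satisfies \eqref{P1}.
\item The action satisfies \eqref{P2}.
\item The canonical map $\calB_G\rtimes_\alpha G\to\calB_G\rtimes_{\env,\alpha}G$ is injective.
\item $G$ is amenable.
\end{enumerate}
\end{customtheorem}

The method of Theorem \ref{main} also applies to operator systems. Harris \cite[Section 4]{Harris} expected that a three-dimensional detector could be found without using universal $C^*$-algebras. In fact there are such detectors consisting of matrices.

\begin{customtheorem}{\ref{systems}}
The operator system $\Span\{I,J_3,J_3^*\}\subseteq M_3$ detects nuclearity. If $P$ is a convex polygon with $n$ vertices, then the operator system $\calS_P\subseteq\C^n$ of affine functions on $P$ detects nuclearity if and only if $n\geq5$.
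\end{customtheorem}

Our proofs do not use Kavruk's detector. We encode an arbitrary operator in a solution of a fixed matrix inequality that has only trivial dilations, and from this we construct an expectation onto a commutant. Passing from a small subspace to a whole algebra through rigidity of dilations is an idea of Pisier \cite{Pisier96}, also used in \cite{Kavruk}. Rigid encodings of generators in block matrices appear in \cite{Scherer,Harris}. There the encoding defines the operator system, whereas here it must be found in the dual of a given space of matrices. The threshold of five vertices appears in work of Netzer \cite{Netzer}, who constructed irreducible Arveson boundary points of every even size over such polygons.

Section 2 fixes notation and lists the results we quote. In Section 3 we prove that $\calA$ detects nuclearity, and in Section 4 we deduce Theorem \ref{main}. Section 5 treats uniform algebras, including a counterexample of codimension one in the disc algebra. Section 6 concerns operator systems.

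\section{Preliminaries}

\subsection{Dilations and hyperrigidity}

We use the Wittstock--Paulsen theorem \cite[Theorems 8.2 and 8.4]{Paulsen} in the following form. A complete contraction from a subspace of a $C^*$-algebra $\calC$ into $B(H)$ can be written as $V^*\rho(\cdot)W$, where $\rho$ is a non-degenerate $*$-representation of $\calC$ and $V,W$ are contractions.

A unital operator algebra $\calB$ generating a $C^*$-algebra $\calC$ is \emph{hyperrigid} in $\calC$ if every unital $*$-representation of $\calC$ is the only unital completely positive (ucp) extension of its restriction to $\calB$. In that case $\calC=C^*_\env(\calB)$. Hyperrigidity holds if $\calC$ is generated by unitaries lying in $\calB$, by a multiplicative domain argument. It also holds if $\calC=M_n$, by Arveson's boundary theorem \cite{Arveson72} and the stability of unique extensions under direct sums \cite[Proposition 4.4]{Arveson11}.

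Since $J_4^2=E_{13}+E_{24}$ and $J_4^3=E_{14}$, the $C^*$-algebra generated by $\calA$ contains $E_{14}$, $E_{11}J_4^2=E_{13}$ and $E_{24}$. Hence $\calA$ is hyperrigid in $C^*_\env(\calA)=M_4$.

For an operator space $\calX$, let $\calU(\calX)$ be the algebra of matrices $\left[\begin{smallmatrix}\lambda&z\\0&\lambda\end{smallmatrix}\right]$ with $\lambda\in\C$ and $z\in\calX$. Applying a complete contraction on $\calX$ to the corner gives a completely contractive homomorphism on $\calU(\calX)$ \cite[Lemma 8.1]{Paulsen}. Note that
\[
\calA=\calU(\calX)\quad\text{for}\quad\calX=\Span\{I_2,E_{12}\}\subseteq M_2 .
\]

\subsection{Crossed products and tensor products}

The algebras $\calB\rtimes_\alpha G$ and $\calB\rtimes_{\env,\alpha}G$ are the closures of $C_c(G,\calB)$ in the full crossed products of $C^*_{\max}(\calB)$ and $C^*_\env(\calB)$. A \emph{covariant pair} $(\pi,u)$ consists of a representation of $\calB$ and a continuous unitary representation of $G$ such that $\pi(\alpha_g(b))=u_g\pi(b)u_g^*$. The matrix norms of $\calB\rtimes_\alpha G$ are the suprema over the integrated forms $\pi\rtimes u$ \cite[Proposition 3.8]{KR}.

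Identity \eqref{P2} means that the canonical complete contraction $\calB\rtimes_\alpha G\to\calB\rtimes_{\env,\alpha}G$ is completely isometric. Identity \eqref{P1} means that there is a $*$-isomorphism fixing $C_c(G,\calB)$, so it implies \eqref{P2}. If $\calB$ is hyperrigid, then $C^*_\env(\calB\rtimes_{\env,\alpha}G)=C^*_\env(\calB)\rtimes_\alpha G$ canonically \cite[Theorem 3.6]{KR2}. Therefore \emph{\eqref{P1} and \eqref{P2} are equivalent for hyperrigid algebras}.

For a $C^*$-algebra $\calD$, the norm of $\calB\otimes_{\max}\calD$ is the supremum over pairs of representations with commuting ranges. This algebra is contained completely isometrically in $C^*_{\max}(\calB)\otimes_{\max}\calD$ \cite[6.1.9]{BLM}, so it equals $\calB\otimes_{\min}\calD$ when $\calD$ is nuclear. For the trivial action we have
\begin{equation}\label{trivial}
\calB\rtimes_{\id}G=\calB\otimes_{\max}C^*(G),\qquad
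\calB\rtimes_{\env,\id}G=\calB\otimes_{\min}C^*(G),
\end{equation}
the second identity being valid whenever $C^*_\env(\calB)$ or $C^*(G)$ is nuclear.

An operator system $\calS$ \emph{detects nuclearity} if every unital $C^*$-algebra $\calD$ with $\calS\otimes_{\min}\calD=\calS\otimes_{\max}\calD$ is nuclear. Here the tensor products are those of \cite{KPTT}. The product of two completely positive maps with commuting ranges is completely positive on $\calS\otimes_{\max}\calD$, and this operator system embeds in $C^*_u(\calS)\otimes_{\max}\calD$.

\subsection{Injective von Neumann algebras}

We need the following facts, for which see \cite{Connes} and \cite[Chapters XV and XVI]{Takesaki}. A $C^*$-algebra $\calD$ is nuclear if and only if $\calD^{**}$ is injective. Type I algebras are injective. Injectivity passes to commutants, corners, direct products and weak closures of directed unions. Finally, a finite injective algebra with separable predual is a direct product of algebras $Z\otimes M_n$ and $Z\mathbin{\overline\otimes}\mathcal R$, where $Z$ is abelian and $\mathcal R$ is the hyperfinite $\mathrm{II}_1$ factor.

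Each of $M_n$ and $\mathcal R=\overline\bigotimes M_2$ is generated by two abelian subalgebras. An abelian von Neumann algebra with separable predual has a self-adjoint generator. Hence \emph{a finite injective algebra with separable predual is generated by two self-adjoint elements}.

\subsection{Notational conventions}

Operator algebras are unital, and their representations are unital and completely contractive. In finite dimensions this covers the approximately unital algebras of \cite{KR}. Actions are point-norm continuous and by completely isometric automorphisms. The $C^*$-algebra $\calD$ need not be unital, except in Section 6. For a contraction $x$ we write $D_x=(1-x^*x)^{1/2}$. An operator and its diagonal amplifications are denoted by the same letter.

\section{A Three-Dimensional Nuclearity Detector}

For operators $x,y$ on the same space, put
\[
T(x,y)=\begin{bmatrix}x&y\\0&x\end{bmatrix},\qquad\text{so that}\qquad
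\|J_4^2\otimes x+J_4^3\otimes y\|_{\min}=\|T(x,y)\|.
\]
Call $(x,y)$ a \emph{Schur pair} if $\|T(x,y)\|\leq1$. The first lemma attaches a rigid Schur pair to every strict contraction. It consists of the first two Taylor coefficients of the Sz.-Nagy--Foias characteristic function of $-x$.

\begin{lemma}\label{rigid}
Let $x\in B(H)$ with $\|x\|<1$, and let $y=D_{x^*}D_x$. Then $(x,y)$ is a Schur pair. Suppose that $(x',y')$ is a Schur pair on $H'$, and that $V,W:H\to H'$ are contractions with $V^*x'W=x$ and $V^*y'W=y$. Then
\[
x'W=Vx,\qquad y'W=Vy,\qquad V^*x'=xW^*,\qquad V^*y'=yW^*.
\]
\end{lemma}

\begin{proof}
Write $T=T(x,y)$ and $T'=T(x',y')$. The factorization
\[
T=\begin{bmatrix}x&D_{x^*}&0\\0&0&1\end{bmatrix}\begin{bmatrix}1&0\\0&D_x\\0&x\end{bmatrix}
\]
into a coisometry and an isometry shows that $\|T\|\leq1$.

Given $\zeta\in H$, put $\eta=D_x^{-1}D_{x^*}\zeta$ and $\xi=(x^*\zeta,\eta)$. Then $T\xi=(\zeta,x\eta)$, and
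\[
\|\xi\|^2=\|x^*\zeta\|^2+\|D_x\eta\|^2+\|x\eta\|^2=\|\zeta\|^2+\|x\eta\|^2=\|T\xi\|^2 .
\]
Since $V^*T'W=T$, it follows that
\[
\|T'W\xi-VT\xi\|^2\leq2\|\xi\|^2-2\operatorname{Re}\langle V^*T'W\xi,T\xi\rangle=0 .
\]
The two coordinates of this identity read
\[
(x'W-Vx)x^*\zeta+(y'W-Vy)\eta=0,\qquad (x'W-Vx)\eta=0 .
\]
As $\zeta$ ranges over $H$, so does $\eta$. Thus the second equation gives $x'W=Vx$, and then the first gives $y'W=Vy$.

Exchanging the two coordinates carries $T(x',y')^*$ to $T(x'^*,y'^*)$, so $(x'^*,y'^*)$ is a Schur pair. Also $y^*=D_xD_{x^*}$. We may therefore apply what we have proved to $x^*$, with $V$ and $W$ interchanged. This gives the other two identities.
\end{proof}

\begin{proposition}\label{expectation}
Let $\calD$ be a $C^*$-algebra such that
\begin{equation}\label{hyp}
\|J_4^2\otimes b+J_4^3\otimes c\|_{\calA\otimes_{\max}\calD}\leq\|T(b,c)\|\qquad(b,c\in\calD).
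\end{equation}
Let $\pi:\calD\to B(H)$ be a non-degenerate $*$-representation, and let $N=\pi(\calD)''$. For every $x\in N$ there is a ucp map $E:B(H)\to\{x,x^*\}'$ that fixes $N'$ pointwise.
\end{proposition}

\begin{proof}
Let $(\bx,\by)$, acting on a Hilbert space $L$, be the direct sum of all Schur pairs of matrices. Suppose that $m,n\in M_k(N')$ satisfy $\|\bx\otimes m+\by\otimes n\|\leq1$. This says exactly that $I_2\mapsto m$, $E_{12}\mapsto n$ is a complete contraction on $\calX$. The induced representation of $\calA=\calU(\calX)$ takes values in $M_{2k}(N')$, so it commutes with the amplification of $\pi$. By \eqref{hyp},
\[
\|\pi(b)m+\pi(c)n\|\leq1\quad\text{for every Schur pair $(b,c)$ in $\calD$.}
\]
The bidual of the subspace $\calX\otimes\calD\subseteq M_2(\calD)$ is its weak$^*$ closure $\calX\otimes\calD^{**}\subseteq M_2(\calD^{**})$. By Goldstine's theorem, each Schur pair in $\calD^{**}$ is a weak$^*$ limit of Schur pairs in $\calD$. Since $N$ is a direct summand of $\calD^{**}$, we conclude that $\|bm+cn\|\leq1$ for every Schur pair $(b,c)$ in $N$.

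Now scale $x$ so that $\|x\|<1$, and let $y=D_{x^*}D_x\in N$. By the preceding paragraph, the map
\[
\bx\otimes m+\by\otimes n\longmapsto xm+yn\qquad(m,n\in N')
\]
is a complete contraction on a subspace of $B(L)\otimes_{\min}B(H)$. Write it as $V^*\rho(\cdot)W$, where $\rho$ is a unital $*$-representation and $V,W$ are contractions. Lemma \ref{rigid} applies with $x'=\rho(\bx\otimes1)$ and $y'=\rho(\by\otimes1)$. Define completely positive maps on $B(H)$ by
\[
E(t)=W^*\rho(1\otimes t)W,\qquad F(t)=V^*\rho(1\otimes t)V .
\]
The four identities of the lemma give
\begin{equation}\label{intertwine}
\begin{aligned}
F(t)x&=V^*\rho(\bx\otimes t)W=xE(t),\\
F(t)y&=V^*\rho(\by\otimes t)W=yE(t).
\end{aligned}
\end{equation}
For $t\in N'$ we have $V^*\rho(\by\otimes t)W=yt$. As $y$ is invertible, $E(t)=t$. In particular $E$ is unital.

Replacing $t$ by $t^*$ in the first line of \eqref{intertwine} and taking adjoints gives $x^*F(t)=E(t)x^*$. Hence $E(t)$ commutes with $x^*x$, and $F(t)$ commutes with $xx^*$. The second line of \eqref{intertwine} now becomes
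\[
D_{x^*}F(t)D_x=D_{x^*}E(t)D_x .
\]
Therefore $F=E$, and $E(t)$ commutes with $x$ and $x^*$.
\end{proof}

Because \eqref{hyp} involves no matrix norms, it controls only one element of $N$ at a time. A similar issue of counting generators arises in Haagerup's problem on decomposable maps on $\ell^\infty_3$ (see \cite[Remark 23.4]{PisierBook}), recently solved by Okayasu \cite{Okayasu}. The next lemma combines classical generator arguments with Connes' theorem, and we claim no novelty for it.

\begin{lemma}\label{single}
Let $N$ be a von Neumann algebra. Suppose that for every normal unital $*$-representation $\pi:N\to B(H)$ and every $x\in\pi(N)$, there is a ucp map $B(H)\to\{x,x^*\}'$ fixing $\pi(N)'$ pointwise. Then $N$ is injective.
\end{lemma}

\begin{proof}
First observe that if a unital $C^*$-algebra $P$ is generated by $1$ and self-adjoint elements $h_1,\dots,h_r$, then $M_r(P)$ is singly generated. Indeed, after adding scalars we may assume that the $h_i$ are invertible with disjoint spectra. Then $\diag(h_1,\dots,h_r)$ and the matrix with all entries $1$ are the real and imaginary parts of a generator. The same holds for von Neumann algebras.

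The hypothesis passes to direct summands. So it suffices to treat the case where $N$ is properly infinite, and the case where $N$ is of type $\mathrm{II}_1$ with a faithful normal tracial state.

Suppose that $N\subseteq B(H)$ is properly infinite. Choose isometries $s_1,s_2\in N$ with $s_1s_1^*+s_2s_2^*=1$. For a finite set $\Omega\subseteq N$, the finitely generated algebra $P=C^*(\Omega,s_1,s_2)$ is isomorphic to $M_r(P)$ for every $r$, so it is singly generated. Hence there is a ucp map $E_\Omega:B(H)\to\Omega'$ fixing $N'$. A point-weak$^*$ cluster point of the net $(E_\Omega)$ is a conditional expectation onto $N'$. Thus $N'$ is injective, and so is $N$.

In the second case, represent $N$ on $L^2(N)$, with canonical conjugation $j$. Let $P$ be the von Neumann algebra generated by $1$ and an element $x\in N$. Let $E:B(L^2(N))\to P'$ be the given map, and let $e$ be the projection onto $L^2(P)$. The map $t\mapsto eE(t)e$ takes values in the commutant of $P$ on $L^2(P)$, which is $(jPj)e\cong jPj$. It sends each $t\in jPj\subseteq N'$ to $te$. So there is a conditional expectation of $B(L^2(N))$ onto $jPj$, and $P$ is injective.

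Write $N=M_3(Q)$. By the opening observation, every von Neumann subalgebra of $Q$ generated by three self-adjoint elements is injective. Suppose that self-adjoint elements $h_1,\dots,h_r\in Q$ generate an injective algebra. This algebra is finite with separable predual, so it has two self-adjoint generators. Adjoining one more self-adjoint element of $Q$ therefore gives an injective algebra again. By induction, all finitely generated von Neumann subalgebras of $Q$ are injective. Hence $Q$ and $N$ are injective.
\end{proof}

\begin{theorem}\label{detector}
For a $C^*$-algebra $\calD$, the following are equivalent:
\begin{enumerate}
\item $\calD$ is nuclear.
\item $\calA\otimes_{\max}\calD=\calA\otimes_{\min}\calD$ completely isometrically.
\item $\calA\otimes_{\max}\calD=\calA\otimes_{\min}\calD$ isometrically.
\item Inequality \eqref{hyp} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
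Only $(4)\Rightarrow(1)$ needs proof. By Proposition \ref{expectation}, the algebra $\calD^{**}$ satisfies the hypothesis of Lemma \ref{single}. It is therefore injective, and $\calD$ is nuclear.
\end{proof}

\section{Crossed Products of Finite-Dimensional Algebras}

To handle non-trivial actions, we first express \eqref{P2} as an extension property.

\begin{lemma}\label{extension}
Let $\calC=C^*_\env(\calB)$. The system $(\calB,G,\alpha)$ satisfies \eqref{P2} if and only if, for every covariant pair $(\pi,u)$ on $H$, the map $\pi$ has a ucp extension $\Phi:\calC\to B(H)$ such that $\Phi(\alpha_g(c))=u_g\Phi(c)u_g^*$ for all $g\in G$ and $c\in\calC$.
\end{lemma}

\begin{proof}
Given such a $\Phi$, let $\Phi=V^*\rho(\cdot)V$ be its minimal Stinespring dilation. The formula $v_g\rho(c)Vh=\rho(\alpha_g(c))Vu_gh$ defines a continuous unitary representation $v$. The pair $(\rho,v)$ is covariant for $(\calC,G,\alpha)$, and $v_gV=Vu_g$. Hence $\pi\rtimes u=V^*(\rho\rtimes v)(\cdot)V$ on $C_c(G,\calB)$. If this holds for all covariant pairs, then \eqref{P2} follows.

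Conversely, assume \eqref{P2}. Then $\pi\rtimes u$ is completely contractive on a subspace of $\calC\rtimes_\alpha G$. So it equals $V^*(\rho\rtimes v)(\cdot)W$ for a covariant pair $(\rho,v)$ of $(\calC,G,\alpha)$ and contractions $V,W$. Apply this to $b\otimes f$, where $f\in C_c(G)$ is non-negative with integral one, and let the support of $f$ shrink to $g$. We obtain
\[
\pi(b)u_g=V^*\rho(b)v_gW\qquad(b\in\calB,\ g\in G).
\]
In particular $V^*W=1$, so $V=W$ is an isometry. Since $V^*v_gV=u_g$ is unitary, $v_gV=Vu_g$. Thus $\Phi=V^*\rho(\cdot)V$ is the required extension.
\end{proof}

\begin{proposition}\label{untwist}
Let $\beta$ be an action of a compact group $K$ on $\calB$, and let $\gamma,\delta:G\to K$ be continuous homomorphisms. If $\beta\circ\gamma$ satisfies \eqref{P2}, then so does $\beta\circ\delta$. In particular, if $\calB$ is finite-dimensional and one action of $G$ on $\calB$ satisfies \eqref{P2}, then all of them do.
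\end{proposition}

\begin{proof}
Let $(\pi,u)$ be a covariant pair for $\beta\circ\delta$ on $H$. On $L^2(K,H)$ define
\begin{gather*}
(\Pi(b)\xi)(k)=\pi(\beta_{k^{-1}}(b))\xi(k),\\
(\lambda_s\xi)(k)=\xi(s^{-1}k),\qquad (R_g\xi)(k)=u_g\xi(k\delta(g)).
\end{gather*}
Then $\lambda_s\Pi(b)\lambda_s^*=\Pi(\beta_s(b))$, and the unitary representation $R$ commutes with both $\lambda$ and $\Pi$. So $\Pi$ and $g\mapsto\lambda_{\gamma(g)}R_g$ form a covariant pair for $\beta\circ\gamma$. Let $\Phi$ be the extension of $\Pi$ given by Lemma \ref{extension}. It satisfies
\begin{equation}\label{cov}
R_g\Phi(c)R_g^*=\lambda_{\gamma(g)}^*\Phi(\beta_{\gamma(g)}(c))\lambda_{\gamma(g)}\qquad(c\in C^*_\env(\calB)).
\end{equation}
Using normalized Haar measure and the weak operator topology, set
\[
\Psi(c)=\int_K\lambda_k^*\Phi(\beta_k(c))\lambda_k\,dk .
\]
This is a ucp extension of $\Pi$. Right invariance of the measure gives $\Psi(\beta_s(c))=\lambda_s\Psi(c)\lambda_s^*$. Left invariance and \eqref{cov} give $R_g\Psi(c)R_g^*=\Psi(c)$. Therefore
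\[
\Psi(\beta_{\delta(g)}(c))=U_g\Psi(c)U_g^*,\qquad\text{where }U_g=\lambda_{\delta(g)}R_g .
\]

The conjugation-invariant open neighbourhoods $O$ of the identity form a neighbourhood base in $K$. For each of them, the isometry $V_Oh=|O|^{-1/2}1_O\otimes h$ satisfies $U_gV_O=V_Ou_g$. Thus the ucp map $V_O^*\Psi(\cdot)V_O$ is covariant for $\beta\circ\delta$ and $u$. Its value at $b\in\calB$ is
\[
\frac1{|O|}\int_O\pi(\beta_{k^{-1}}(b))\,dk,
\]
which tends to $\pi(b)$ as $O$ shrinks. A point-weak$^*$ cluster point of these maps is a covariant ucp extension of $\pi$, and Lemma \ref{extension} applies.

For the last assertion take $K=\Aut(\calB)$, which is compact when $\dim\calB<\infty$.
\end{proof}

Next we rule out counterexamples of dimension two.

\begin{proposition}\label{two}
If $\dim\calB\leq2$, then every action of a locally compact group on $\calB$ satisfies \eqref{P1} and \eqref{P2}.
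\end{proposition}

\begin{proof}
There is nothing to prove if $\calB$ is a $C^*$-algebra. Otherwise $\calB=\Span\{1,t\}$, where $t^2=\varepsilon t$ for some $\varepsilon\in\{0,1\}$ and $t$ is not a projection. For a representation $\pi$, let $p_\pi$ be the range projection of $\pi(t)$. Then
\[
\pi(t)=\varepsilon p_\pi+z_\pi,\qquad z_\pi=p_\pi\pi(t)(1-p_\pi),
\]
and $\|\pi(t)\|^2=\varepsilon+\|z_\pi\|^2$ unless $\pi(t)=0$. Fix a completely isometric representation $\iota$, and let $r=\|z_\iota\|>0$. Then $\|z_\pi\|\leq r$ for every $\pi$. Consequently the unital map
\[
\Phi_\pi([c_{ij}])=c_{11}p_\pi+c_{22}(1-p_\pi)+r^{-1}(c_{12}z_\pi+c_{21}z_\pi^*)
\]
on $M_2$ has positive Choi matrix, so it is ucp. It sends $t_0=\left[\begin{smallmatrix}\varepsilon&r\\0&0\end{smallmatrix}\right]$ to $\pi(t)$.

Taking $\pi=\iota$ shows that the unital map $t_0\mapsto t$ is completely contractive. Its inverse is completely contractive too. Indeed, choose unit vectors $\xi_n\in\ker p_\iota$ with $\|z_\iota\xi_n\|\to r$. The compressions of $\iota(t)$ to the orthonormal pairs $(z_\iota\xi_n/\|z_\iota\xi_n\|,\xi_n)$ converge to $t_0$. So we may identify $\calB$ with $\Span\{I_2,t_0\}$, which generates $M_2$ and is therefore hyperrigid.

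The extension $\Phi_\pi$ of $\pi$ takes values in the von Neumann algebra generated by $\pi(\calB)$. Hence it commutes with every unitary that commutes with $\pi$. By Lemma \ref{extension}, the trivial action satisfies \eqref{P2}. Proposition \ref{untwist} gives \eqref{P2} for every action, and hyperrigidity gives \eqref{P1}.
\end{proof}

\begin{theorem}\label{main}
Let $\alpha$ be any action of a locally compact group $G$ on $\calA$. The following are equivalent:
\begin{enumerate}
\item $(\calA,G,\alpha)$ satisfies \eqref{P1}.
\item $(\calA,G,\alpha)$ satisfies \eqref{P2}.
\item The norms of $\calA\rtimes_{\id}G$ and $\calA\rtimes_{\env,\id}G$ agree on $C_c(G,\calA)$.
\item $C^*(G)$ is nuclear.
\item Every action of $G$ on a finite-dimensional unital operator algebra satisfies \eqref{P2}.
\end{enumerate}
In contrast, every action of a locally compact group on a unital operator algebra of dimension at most two satisfies \eqref{P1} and \eqref{P2}.
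\end{theorem}

\begin{proof}
Conditions (1) and (2) are equivalent because $\calA$ is hyperrigid. Proposition \ref{untwist} gives $(2)\Rightarrow(3)$. Since $C^*_\env(\calA)=M_4$, the identities \eqref{trivial} and Theorem \ref{detector} give $(3)\Rightarrow(4)$. If (4) holds, then by \eqref{trivial} the trivial action of $G$ on any operator algebra satisfies \eqref{P2}, and (5) follows from Proposition \ref{untwist}. Clearly $(5)\Rightarrow(2)$. The final statement is Proposition \ref{two}.
\end{proof}

\begin{remark}
If $C^*_\lambda(G)$ has a tracial state, for instance if $G$ is discrete, then (4) is equivalent to amenability of $G$ \cite[Corollary 3.3]{FSW}. So both theorems of Harris and Kim hold with $\calA$ in place of $\calU(\calW_{3,2})$. Non-trivial actions on $\calA$ do exist: conjugation by diagonal unitaries multiplies $J_4^2$ and $J_4^3$ by any prescribed pair of continuous characters of $G$.
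\end{remark}

\section{Uniform Algebras and Amenability}

Both identities hold for Dirichlet algebras \cite[Chapter 5]{KR}, and in particular for the disc algebra $A(\D)$. They already fail for a subalgebra of codimension one, the Neil algebra
\[
\Neil=\{f\in A(\D):f'(0)=0\}.
\]

\begin{corollary}
The trivial action of a locally compact group $G$ on $\Neil$ satisfies \eqref{P1}, or equivalently \eqref{P2}, if and only if $C^*(G)$ is nuclear.
\end{corollary}

\begin{proof}
The unitaries $z^2,z^3\in\Neil$ generate $C(\T)$, so $\Neil$ is hyperrigid in $C(\T)$. By \eqref{trivial} and Theorem \ref{detector}, it suffices to show that $\Neil\otimes_{\max}\calD=\Neil\otimes_{\min}\calD$ implies \eqref{hyp}.

Let $b,c\in\calD$ with $\|T(b,c)\|<1$. By the usual description of triangular block contractions, $w=D_{b^*}^{-1}cD_b^{-1}\in\calD$ is a contraction; the defect operators are computed in the unitization. The function
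\[
f(z)=b+zD_{b^*}w(1+zb^*w)^{-1}D_b=b+cz+\cdots
\]
is an operator M\"obius transform of $zw$, so $\|f(z)\|\leq1$ for $|z|\leq1$. Its Taylor coefficients lie in $\calD$ and decay geometrically. Hence $z^2f$ is a contraction in $\Neil\otimes_{\min}\calD=\Neil\otimes_{\max}\calD$. Evaluation at $J_4$ is a completely contractive homomorphism $\Neil\to\calA$. The induced contraction of maximal tensor products sends $z^2f$ to $J_4^2\otimes b+J_4^3\otimes c$, which proves \eqref{hyp}.
\end{proof}

For a locally compact group $G$, let $C(Y)$ be the $C^*$-algebra of bounded continuous functions on $G$ on which left translation acts norm continuously. The group is amenable exactly when $C(Y)$ has an invariant state. Define
\[
\calB_G=\{f\in A(\D)\otimes_{\min}C(Y):f(0)\in\C1\}\subseteq C(\T\times Y),
\]
and let $\alpha$ be the action of $G$ in the variable $Y$.

The proof below rests on the fact that $C^*(G)\to C(Y)\rtimes G$ is injective only for amenable $G$; see Buss, Echterhoff and Willett \cite{BEW}. A similar loss of injectivity is used for tensor algebras in \cite{DT}.

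\begin{theorem}\label{amenable}
For every locally compact group $G$, the following are equivalent:
\begin{enumerate}
\item $(\calB_G,G,\alpha)$ satisfies \eqref{P1}.
\item $(\calB_G,G,\alpha)$ satisfies \eqref{P2}.
\item The canonical map $\calB_G\rtimes_\alpha G\to\calB_G\rtimes_{\env,\alpha}G$ is injective.
\item $G$ is amenable.
\end{enumerate}
\end{theorem}

\begin{proof}
The unitaries $z\otimes w$, with $w\in C(Y)$ unitary, lie in $\calB_G$ and generate $C(\T\times Y)$. So $\calB_G$ is hyperrigid in $C(\T\times Y)$, and (1) is equivalent to (2). The implication $(4)\Rightarrow(2)$ holds for all operator algebras \cite[Theorem 3.14]{KR}, and $(2)\Rightarrow(3)$ is trivial.

Assume (3). The character $\chi(f)=f(0)$ of $\calB_G$ is invariant, so $(\chi(\cdot)1,u)$ is a covariant pair for every unitary representation $u$. The closure of the scalar-valued functions in $\calB_G\rtimes_\alpha G$ is therefore $C^*(G)$. By (3), the $*$-homomorphism $C^*(G)\to C(\T\times Y)\rtimes_\alpha G$ is injective. Extend the trivial character of $C^*(G)$ to a state on the larger algebra, with GNS representation $\rho\rtimes v$ and cyclic vector $\xi$. Then $\langle v_g\xi,\xi\rangle=1$, and hence $v_g\xi=\xi$, for every $g$. Thus $\langle\rho(\cdot)\xi,\xi\rangle$ restricts to an invariant state on $C(Y)$.
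\end{proof}

\section{Three-Dimensional Operator Systems}

Let $\calS=\Span\{I,a_1,a_2\}\subseteq M_n$, where $a_1,a_2$ are linearly independent self-adjoint matrices of trace zero. Call a pair $X=(X_1,X_2)$ of self-adjoint operators \emph{feasible} if
\[
\Lambda(X):=I\otimes1+a_1\otimes X_1+a_2\otimes X_2\geq0 .
\]
The scalar feasible pairs form a bounded neighbourhood of $0$ in $\R^2$, so feasible pairs are uniformly bounded. A feasible pair on $H$ is \emph{maximal} if $H$ reduces every feasible pair on a larger space that compresses to it. Maximal pairs will play the role of the pairs in Lemma \ref{rigid}.

\begin{lemma}\label{criterion}
Suppose that for every von Neumann algebra $N\subseteq B(H)$ and every $x\in N$ there is a maximal pair $X$ in $M_3(N)$ with the following property: if $R\in M_3(B(H))$ commutes with $X_1$ and $X_2$, then $R_{11}\in\{x,x^*\}'$. Then $\calS$ detects nuclearity.
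\end{lemma}

\begin{proof}
Assume that $\calS\otimes_{\min}\calD=\calS\otimes_{\max}\calD$. Let $\pi:\calD\to B(H)$ be a unital $*$-representation, and let $N=\pi(\calD)''$. Let $\bX$, acting on $L$, be the direct sum of all feasible pairs of matrices. Suppose that $m_0,m_1,m_2\in M_k(N')$ and
\[
1\otimes m_0+\bX_1\otimes m_1+\bX_2\otimes m_2\geq0 .
\]
Then the linear map $\theta$ with $\theta(I)=m_0$ and $\theta(a_i)=m_i$ is completely positive. Indeed, let $I\otimes Y_0+\sum_ia_i\otimes Y_i\geq0$ for matrices $Y_i$. Applying the trace in the first factor gives $Y_0\geq0$. For $\epsilon>0$ the matrices $(Y_0+\epsilon)^{-1/2}Y_i(Y_0+\epsilon)^{-1/2}$, $i=1,2$, form a feasible pair. Hence $(Y_0+\epsilon)\otimes m_0+\sum_iY_i\otimes m_i\geq0$, and we let $\epsilon\to0$.

By assumption, the product of $\theta$ and the amplification of $\pi$ is completely positive on $\calS\otimes_{\min}\calD$. Thus
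\begin{equation}\label{pos}
m_0+X_1m_1+X_2m_2\geq0\quad\text{on }\C^3\otimes\C^k\otimes H
\end{equation}
whenever $X$ is the image under $\pi$ of a feasible pair in $M_3(\calD)$.

Now let $X$ be feasible in $M_3(\calD^{**})$. Choose self-adjoint pairs $X^\nu$ in $M_3(\calD)$ and positive elements $P^\nu\in M_{3n}(\calD)$ converging weak$^*$ to $X$ and $\Lambda(X)$. Then $\Lambda(X^\nu)-P^\nu\to0$ weakly. After passing to convex combinations, we may assume that $\epsilon_\nu=\|\Lambda(X^\nu)-P^\nu\|\to0$. The pairs $X^\nu/(1+\epsilon_\nu)$ are feasible and converge weak$^*$ to $X$. Hence \eqref{pos} holds for all feasible pairs in $M_3(N)$.

Given $x\in N$, take $X$ as in the hypothesis. By \eqref{pos}, the map
\[
1\otimes m_0+\bX_1\otimes m_1+\bX_2\otimes m_2\longmapsto m_0+X_1m_1+X_2m_2\qquad(m_i\in N')
\]
is ucp from a subsystem of $B(L)\otimes_{\min}B(H)$ into $M_3(B(H))$. Extend it by Arveson's theorem, and let $V^*\rho(\cdot)V$ be a Stinespring dilation. Maximality gives $\rho(\bX_i\otimes1)V=VX_i$. So $V^*\rho(1\otimes t)V$ commutes with $X_1$ and $X_2$ for every $t\in B(H)$. Its $(1,1)$ entry defines a ucp map $B(H)\to\{x,x^*\}'$ fixing $N'$. By Lemma \ref{single}, $\calD^{**}$ is injective.
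\end{proof}

\begin{lemma}\label{jordan}
The system $\Span\{I,J_3,J_3^*\}$ satisfies the hypothesis of Lemma \ref{criterion}.
\end{lemma}

\begin{proof}
Take $a_1=J_3+J_3^*$ and $a_2=i(J_3-J_3^*)$, and write $Z=X_1+iX_2$. A Schur complement shows that $X$ is feasible if and only if $Z^*Z+ZZ^*\leq1$. For small $\epsilon>0$ put
\[
h=\tfrac45+\epsilon\operatorname{Re}x,\quad b=(1-h^2)^{1/2},\quad u=e^{i\epsilon\operatorname{Im}x},\quad
Z=\begin{bmatrix}0&0&bu\\h&0&0\\0&b&0\end{bmatrix}.
\]
The spectrum of $h^2$ lies in $(\frac12,1)$, and that of $b^2$ lies in $(0,\frac12)$. Hence
\[
Z^*Z+ZZ^*=\diag(1,1,u^*b^2u+b^2)\leq1 .
\]

Let $Z'=\left[\begin{smallmatrix}Z&\beta\\\gamma^*&\delta\end{smallmatrix}\right]$ satisfy $\Delta:=1-Z'^*Z'-Z'Z'^*\geq0$. The compression of $\Delta$ to $H^3$ is $1-Z^*Z-ZZ^*-\beta\beta^*-\gamma\gamma^*$. So only the third components $\beta_3,\gamma_3$ of $\beta,\gamma$ can be non-zero, and the first two diagonal entries of $\Delta$ vanish. By positivity, the first two rows of $\Delta$ vanish. The off-diagonal block of $-\Delta$ is $Z^*\beta+\gamma\delta+Z\gamma+\beta\delta^*$, whose first two components are $bu\gamma_3$ and $b\beta_3$. Thus $\beta=\gamma=0$, and $X$ is maximal.

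The projection onto the first copy of $H$ is a spectral projection of $Z^*Z=\diag(h^2,b^2,u^*b^2u)$. So if $R$ commutes with $Z$ and $Z^*$, then $R_{11}$ commutes with $(Z^*Z)_{11}=h^2$ and with $(Z^3)_{11}=bubh$. It therefore commutes with $h$ and $u$, and hence with $x$ and $x^*$.
\end{proof}

We regard the affine functions on a convex polygon $P$ with $n$ vertices as a subsystem $\calS_P\subseteq\C^n$, by evaluation at the vertices.

\begin{lemma}\label{polygon}
If $n\geq5$, then $\calS_P$ satisfies the hypothesis of Lemma \ref{criterion}.
\end{lemma}

\begin{proof}
Translate $P$ so that its vertices sum to zero, and let $a_1,a_2$ be the coordinate functions. Regard the vertices as linear functionals $\ell_1,\dots,\ell_n$ on $\R^2$. Then $X$ is feasible if and only if $F_j:=1+\ell_j(X)\geq0$ for all $j$. The scalar feasible pairs form a polygon with $n$ edges, one on each line $1+\ell_j=0$. Since $n\geq5$, it has distinct vertices $v_1,v_2,v_3$ such that $v_2$ and $v_3$ are adjacent and neither is adjacent to $v_1$. Fix a non-zero $w\in\R^2$ that is parallel to none of the vectors $v_i-v_k$, $i\neq k$.

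We identify pairs with elements of $M_3(N)\otimes\C^2$. We look for $X=\diag(v_1,v_2,v_3)+Y$, where $Y$ is small and self-adjoint and $Y_{ik}\in N\otimes w$ for $i\neq k$. Below, $C$ denotes constants that depend only on $P$ and $w$.

Let $p_j$ be the sum of those $E_{ii}$ for which $1+\ell_j(v_i)=0$, and let $q_j=1-p_j$. For small $Y$, the operator $q_jF_jq_j$ is positive and invertible in its corner. The Schur complements
\[
\sigma_j(Y)=p_jF_jp_j-p_jF_jq_j(q_jF_jq_j)^{-1}q_jF_jp_j
\]
define a smooth map $\sigma$ into the self-adjoint part of $\bigoplus_jp_jM_3(N)p_j$. It vanishes at $0$, and its derivative there is $Y\mapsto(p_j\ell_j(Y)p_j)_j$.

This derivative restricts to an isomorphism on the subspace $Y_{12}=Y_{13}=0$. Indeed, each diagonal entry $Y_{ii}$ is paired with the two independent functionals belonging to the edges through $v_i$. The only off-diagonal entry in the target, apart from its adjoint, is $\ell_j(Y_{23})$ for the edge through $v_2$ and $v_3$, and for this edge $\ell_j(w)\neq0$.

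Choose positive elements $s,t\in N$ of small norm that generate, together with $1$, the same $C^*$-algebra as $1$ and $x$. By the implicit function theorem there is a small $Y$ with $Y_{12}=s\otimes w$, $Y_{13}=t\otimes w$ and $\sigma(Y)=0$. The corresponding pair $X$ is feasible, and $\|Y\|\to0$ as $s,t\to0$.

To prove maximality, put $\kappa_j=p_j-(q_jF_jq_j)^{-1}q_jF_jp_j$. Then $F_j\kappa_j=0$ and $\|\kappa_j-p_j\|\leq C\|Y\|$. Let $\beta$ be the pair of upper right blocks of a feasible dilation of $X$. Positivity forces $\kappa_j^*\ell_j(\beta)=0$ for all $j$. Using again the two independent functionals at each $v_i$, we get
\[
\|\beta\|\leq C\max_j\|p_j\ell_j(\beta)\|=C\max_j\|(p_j-\kappa_j^*)\ell_j(\beta)\|\leq C\|Y\|\,\|\beta\| .
\]
So $\beta=0$ when $Y$ is small enough.

Finally, let $R$ commute with $X$, and write $R=R^d+R^o$ for its diagonal and off-diagonal parts. For $i\neq k$,
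\[
R_{ik}\otimes(v_i-v_k)+[Y,R^d]_{ik}+[Y,R^o]_{ik}=0 .
\]
The middle term lies in $B(H)\otimes w$. Applying a non-zero functional that vanishes at $w$ gives $\|R^o\|\leq C\|Y\|\,\|R^o\|$, so $R^o=0$ when $Y$ is small enough. Then $R_{11}s=sR_{22}$ and $R_{22}s=sR_{11}$, so $R_{11}$ commutes with $s^2$. Likewise it commutes with $t^2$, and hence with $x$ and $x^*$.
\end{proof}

\begin{theorem}\label{systems}
The operator system $\Span\{I,J_3,J_3^*\}\subseteq M_3$ detects nuclearity. If $P$ is a convex polygon with $n$ vertices, then $\calS_P$ detects nuclearity if and only if $n\geq5$.
\end{theorem}

\begin{proof}
By Lemmas \ref{criterion}, \ref{jordan} and \ref{polygon}, only the cases $n=3,4$ remain. For $n=3$ we have $\calS_P=\C^3$, which is nuclear. For $n=4$, the intersection point of the diagonals gives constants $c_j>0$ with
\[
\calS_P=\{f\in\C^4:c_1f_1+c_3f_3=c_2f_2+c_4f_4\}.
\]
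Multiplication by $(c_j)$ is a complete order isomorphism onto the system of the square. It need not be unital, but the minimal and maximal tensor cones do not depend on the choice of order unit. Kavruk \cite{Kavruk} proved that the system of the square, the Namioka--Phelps test space, has equal minimal and maximal tensor products with every unital $C^*$-algebra. So $\calS_P$ does not detect nuclearity.
\end{proof}

This gives three-dimensional counterexamples for the operator system crossed products of \cite[Section 4]{HK}, where we take all of $G$ as the generating set. The dimension is again optimal, because $\C$ and $\C^2$ are the only smaller operator systems and both are nuclear.

\begin{corollary}
Let $\calS$ be one of the detectors in Theorem \ref{systems}, and let $G$ be a discrete group. Then $\calS\rtimes_{\id}G=\calS\rtimes_{\id,\env}G$ if and only if $G$ is amenable.
\end{corollary}

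\begin{proof}
The two systems are the copies of $\calS\otimes\C[G]$ in $C^*_u(\calS)\otimes_{\max}C^*(G)$ and in $C^*_\env(\calS)\otimes_{\max}C^*(G)$. Since $C^*_\env(\calS)$ is finite-dimensional, their closures are $\calS\otimes_{\max}C^*(G)$ and $\calS\otimes_{\min}C^*(G)$. These agree exactly when $C^*(G)$ is nuclear, that is, when $G$ is amenable.
\end{proof}

\begin{remark}
Theorem \ref{main} determines the least dimension of a counterexample, but not the least matrix size. Does every unital subalgebra of $M_3$ satisfy \eqref{P1} and \eqref{P2}? We also do not know whether the trivial action in condition (3) of that theorem may be replaced by an arbitrary one.
\end{remark}

\end{document}
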